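\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fl}{\mathfrak l}
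\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\eps}{\varepsilon}

\title{The Galois level and the image of inertia for positive slope $p$-adic families of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f$ be a cuspidal newform of weight at least $2$ without complex multiplication. Ribet \cite{ribet} and Momose \cite{momose} showed that the image of its $p$-adic Galois representation is as large as the inner twists of $f$ allow. Hida \cite{hida} and Lang \cite{lang} obtained a counterpart for non-CM ordinary families. Under assumptions on the residual representation, the image contains a congruence subgroup of $\SL_2(\I_0)$, where $\I_0$ is the subring of the coefficients fixed by the conjugate self-twists.

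Families of positive slope were first treated by Conti, Iovita and Tilouine. They work over the product $\B_r$ of the completed local rings of $\I_0$ at the points of weight $\neq1$ above a disc of radius $r$. Their Lie algebra $\fH_r$ is the limit of the Lie algebras of the image over the Artinian quotients of $\B_r$. Write $H_0$ for the common kernel of the characters of the self-twists.

\begin{theorem}\label{old}\cite[Th.~6.2]{CIT}
Let $p$ be odd and let $\rho$ be attached to a family of positive slope. Suppose that $\overline\rho|_{H_0}$ is absolutely irreducible, and that some element of $\rho(H_0)$ has eigenvalues in $\Z_p^\times$ whose squares are distinct modulo $p$. Then $\fH_r\supset\fl\cdot\fsl_2(\B_r)$ for some ideal $\fl\neq0$.
\end{theorem}

They call the largest such $\fl$ the Galois level. They compare it with an ideal $\fc$ of congruences with CM forms, which they place between $\fc^2$ and $\fc$ without fixing the exponent. Later Conti, Lang and Medvedovsky \cite{CLM} proved, for odd $p$ and under a residual regularity condition, that the image itself contains a congruence subgroup over the compact ring generated by the adjoint traces. Their level is also unspecified.

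In this paper we compute the Galois level. We allow every prime, every residual representation and every weight. We also dispense with $\B_r$: our Lie algebra lives over the affinoid algebra of the family, with its Banach topology. Finally we show that the inertia group at $p$ already has a big Lie algebra.

More precisely, let $Y=\mathrm{Sp}\,\I$ be a family of positive slope and tame level $N$, finite over a closed disc $\cB=\mathrm{Sp}\,A$ of the weight space (see Section \ref{fam}). It has Hecke eigenvalues $a_\ell$ for the primes $\ell\nmid N$, including $\ell=p$, a tame nebentypus $\eps$, a weight $\bk\in A$, and a Galois representation $(\rho,V)$. We put $P_k=(\bk-k)$. The Hecke operators that are invariant under twisting by characters modulo $N$ generate the ring
\[
\T_0=A\bigl[\,a_{\ell_1}\cdots a_{\ell_r}\,\eps(m)^{-1}\;:\;\ell_1\cdots\ell_r\equiv m^2 \bmod N\,\bigr]\subset\I .
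\]
In the setting of Theorem \ref{old} its normalization is $\I_0$. Let $\fh\subset\fsl(V)$ be the closed $\Q_p$-span of the trace zero parts of $\log\rho(g)$, for $g$ near $1$, and let $\fh'$ be its closed derived algebra. We set
\[
\fs=\T_0\cdot\fh,\qquad \fl=\{a\in\T_0: a\,\fs\subset\fh'\},
\]
and we call the ideal $\fl$ the \emph{level}.

A point $y$ is a \emph{tame twist} of $x$ if its eigenvalues, including $a_p$, are those of $x$ twisted by a character modulo $N$. Two classical points of the same weight $k\geq2$ are \emph{twins} if their Galois representations are twists of each other but the points are not tame twists. The basic example is the pair of $p$-stabilizations of a non-CM newform. Let $\Theta=q\,d/dq$. Two points are \emph{$\Theta$-companions} if one of them, say $x$, has weight $1-m$ with $m\in\Z_{\geq1}$, and the other is a tame twist of $\Theta^mx$. A point is \emph{irregular} if it has weight character $z^k$ with $k\geq2$ and $a_p^2=\eps(p)p^{k-1}$. Conjecturally there are no irregular points.

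\begin{theorem}\label{main}
The map $\fs\otimes_{\T_0}\I\to\fsl(V)$ is an isomorphism outside the classical CM and Eisenstein points. At a point $x$ of weight $k$ and slope $h$, the level $\fl$ is:
\begin{enumerate}
\item $P_k^2$, if $x$ has CM by a field in which $p$ does not split; in this case $k=2h+1$;
\item the maximal ideal, if $x$ is Eisenstein or has CM by a field in which $p$ splits; in this case $k=h+1$;
\item $P_k$, if $x$ has a twin in $Y$, or if $x$ is irregular and $\T_0$ is not \'etale over $A$ at $x$;
\item a proper ideal containing $P_k$, if $x$ has a $\Theta$-companion in $Y$; it equals $P_k$ if the eigencurve of tame level $N^2$ is smooth at $x$ and at $\Theta^{1-k}x$;
\item the unit ideal in all other cases.
\end{enumerate}
In particular, if all slopes on $Y$ are at most $h_0$, then $\fl$ contains $\prod_j(\bk-j)^2$, where $j$ runs over the integers with $0<|j-1|\leq2h_0$.
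\end{theorem}

The slopes of twins add up to $k-1$, and the slopes of $\Theta$-companions differ. Hence the statement simplifies when the slope is constant, as it is whenever $Y$ is a disc.

\begin{corollary}
If $Y$ has constant slope $h$, then $\fl\supset P_{h+1}P_{2h+1}^2$, where a factor is omitted when its index is not an integer. If $2h\notin\Z$, then $\fh=\fs$ is a form of $\fsl_2$ over $\T_0$.
\end{corollary}

Case (1) gives $\fl=\fc^2$ at those CM points. Case (3) does occur, and it is missing from the description of the support of the level in \cite[Th.~7.1, Cor.~7.2]{CIT}. We give an instance in Example \ref{ex}.

Now define $\fh_p$ and $\fh_p'$ in the same way as $\fh$ and $\fh'$, using only the inertia group at $p$. Put $b_p=a_p^2/\eps(p)$. Let $\T_p\subset\T_0$ be generated over $A$ by $b_p$ and the adjoint traces of the decomposition group, and let $\fs_p=\T_p\cdot\fh_p$.

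\begin{theorem}\label{inertia}
The rings $\T_p$ and $A[b_p]$ have the same field of fractions. Let $Z$ be the finite set of points $x$ such that $k(x)-1$ is a nonzero integer equal to $h(x)$, or to $h(x)\pm h(y)$ for some point $y$ of $Y$. Then $\fs_p\otimes_{\T_p}\I\to\fsl(V)$ is an isomorphism outside $Z$, and $\fh_p'\supset\fl_p\,\fs_p$ for an ideal $\fl_p$ of $\T_p$ supported in $Z$.
\end{theorem}

For instance, suppose that $\I=A$ and that $\cB$ contains no point of integer weight $h+1$ or $2h+1$. Then $\fh_p=\fsl_2(\I)$. In general $\fh_p$ has finite codimension in $\fh$ if and only if $A[b_p]$ and $\T_0$ have the same field of fractions. We do not know whether this always holds. We also do not determine the exact level at $\Theta$-companions where the eigencurve is singular.

The proofs go through the closed subalgebra $J\subset\I$ generated by the adjoint traces. A variant of an identity of Pink \cite{pink} makes $\fh'$ a $J$-module. Relative Sen theory, whose use for this problem is an idea of \cite{CIT}, shows that $\I$ is finite over $J$. The main work is the comparison of $J$ with $\T_0$, for which we use crystalline periods.

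Several steps adapt known arguments. Lemma \ref{param} is part of Colmez's classification \cite{colmez}. Lemma \ref{two} is a form of the transversality in the infinite fern of Gouv\^ea--Mazur and Chenevier \cite{GM,chen}. The length argument of Proposition \ref{descent} goes back to Kisin \cite{kisin} and Bella\"iche--Chenevier \cite{BC}. Case (2) of Theorem \ref{main} follows the treatment of critical Eisenstein points in \cite{BClisse}.

\section{The eigencurve}

\subsection{Families and their Galois representations}\label{fam}

Let $p$ be any prime and let $N$ be prime to $p$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and let $G_p$ be a decomposition group at $p$. Frobenius elements are geometric. We view characters of $G_p$ as characters of $\Q_p^\times$, so that the cyclotomic character $\chi$ is $z\mapsto z|z|$. The weight $w(\delta)$ of a character $\delta$ of $\Q_p^\times$ is its derivative at $1$, and its slope is $v_p(\delta(p))$. We write $\unr(a)$ for the unramified character sending $p$ to $a$.

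Let $\cW$ be the weight space, $\kappa$ its universal character and $\bk=w(\kappa)$. The functions $\bk-k$ have simple zeros. By a \emph{closed disc} we mean an affinoid over $\Q_p$ whose geometric points form the Galois orbit of a closed disc. Let $\cC^N$ be the reduced cuspidal eigencurve \cite{CM,buzzard} built from $U_p$, the diamond operators and the $T_\ell$ with $\ell\nmid Np$.

\begin{definition}
A \emph{family of positive slope} is a Dedekind domain $\I$, finite and flat over the ring $A$ of a closed disc $\cB\subset\cW$, together with a $\cW$-morphism $Y=\mathrm{Sp}\,\I\to\cC^N$ such that $|a_p|<1$ on $Y$.
\end{definition}

Points are $\overline\Q_p$-points. We write $k(x)=\bk(x)$ and $h(x)=v_p(a_p(x))$. The letter $L$ denotes a finite extension of $\Q_p$, enlarged whenever needed. Completions at points are taken after extending scalars to $L$.

Since the family is odd and $\I$ is a Dedekind domain, there is a projective $\I$-module $V$ of rank two with a continuous action $\rho$ of $G$ such that
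\[
\Tr\rho(\Frob_\ell)=a_\ell\quad(\ell\nmid Np),\qquad\det\rho=\eps\cdot\chi\cdot(\kappa\circ\chi)^{-1}
\]
(see \cite[\S5.1]{CM}). Its Sen polynomial is $X(X+\bk-1)$. We write $\rho_x$ for the semisimplification of the fibre at $x$, and $U_x$ for the semisimplification of $\rho_x|_{G_p}$. The \emph{adjoint traces} are the elements $\tau(g)=\Tr\rho(g)^2/\det\rho(g)$. The ring $\T_0$ is finite over $A$, hence closed, so it contains them by Chebotarev's theorem.

\begin{lemma}\label{tame}
\begin{enumerate}
\item Two points agree on $\T_0$ if and only if they are tame twists.
\item If $\rho_y\cong\rho_x\otimes\eta$, then the prime-to-$p$ conductor of $\eta$ divides $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters modulo $N$ act by twisting on the abstract Hecke algebra. The invariants are spanned by the monomials defining $\T_0$, and the invariants of a finite group separate its orbits. This gives (1).

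Let $\ell^e$ divide $N$ exactly, with $e\geq1$. Let $g$ lie in a ramification group at $\ell$ of upper index $>e-1$. By local-global compatibility $\Tr\rho(g)=2$ at the classical points of $\cC^N$, hence everywhere. So $\eta(g)=1$, which gives (2).
\end{proof}

\subsection{Classical points}

The following is a standard consequence of Coleman's classicality theorem.

\begin{proposition}\label{etale}
Let $x$ have integer weight $k$ and slope $0<h<k-1$. Let $\cO$ be the completed local ring of $\cC^{N^2}$ at $x$, and let $\widehat A=L[[\bk-k]]$. If $x$ is regular, then $\cO=\widehat A$. If $x$ is irregular, then $\cO=\widehat A\oplus\widehat A\,U_p$, and every $T_\ell$ lies in $\widehat A+P_k\cO$.
\end{proposition}

\begin{proof}
By \cite{coleman1,coleman2} the generalized eigenspace of $x$ consists of classical forms. Let $N_0$ be the tame conductor of the corresponding newform. In tame level $N_0$ this space is a line if $x$ is regular. Otherwise it is a plane on which the $T_\ell$ are scalar and $U_p$ is not. In tame level $N^2$ it is the direct sum of the images of this space under the degeneracy maps. By Nakayama's lemma the same decomposition holds for the free $\widehat A$-modules of families, on which $\cO$ acts faithfully. It remains to note that a matrix in $\mathrm M_2(\widehat A)$ that is not residually scalar generates its centralizer.
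\end{proof}

We use level $N^2$ because a tame twist of a family of level $N$ has level $N^2$.

\subsection{Periods}

Let $\cR$ be the Robba ring over $L$, with its usual element $t$. Let $D(U)$ be the $(\varphi,\Gamma)$-module of a representation $U$ of $G_p$. We let $p$ act by $\varphi$ and $\Z_p^\times$ act through $\Gamma$. For a character $\delta\colon\Q_p^\times\to L^\times$, let $E_\delta$ be the left exact functor of generalized $\delta$-eigenvectors. We write $E_\delta(U)$ for $E_\delta(D(U))$.

Over a finite $L$-algebra $C$, a \emph{period of character} $\tilde\delta\colon\Q_p^\times\to C^\times$ is a $\tilde\delta$-eigenvector that is nonzero modulo every maximal ideal of $C$. It generates a free $C$-module. We use the interpolation of crystalline periods in the following form.

\begin{theorem}\label{period}\textnormal{(\cite[\S\S5--6]{kisin}, \cite{liu}, \cite[\S\S6.3--6.4]{KPX})}
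For every point $x$ and every Artinian quotient $C$ of $\widehat\I_x$, the module $D(V\otimes_\I C)$ has a period of character $\unr(a_p)$.
\end{theorem}

\begin{lemma}\label{rankone}
The space $E_\delta(\cR(\delta'))$ is the line spanned by $t^i$ if $\delta=z^i\delta'$ with $i\in\Z_{\geq0}$, and is zero otherwise. If $C$ is local and $\cR_C(\tilde\delta')$ has a period of character $\tilde\delta$, then $\tilde\delta=z^i\tilde\delta'$ for some $i\geq0$.
\end{lemma}

\begin{proof}
For eigenvectors the first claim is \cite[Prop.~2.1]{colmez}; see also \cite[\S6.2]{KPX}. Suppose that $f$ is an eigenvector modulo $Lt^i$. Differentiating the action of $\Gamma$ shows that $t\frac{d}{dt}(f/t^i)$ is a constant. This constant vanishes because $dt/t$ has nonzero residues, so $f\in Lt^i$.

For the second claim, the generalized eigenspace has dimension at most $\dim_LC$ by d\'evissage. It therefore equals $Ct^i$.
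\end{proof}

\section{Small points and companion points}

\subsection{The parameters of a local representation}

Let $U$ be a semisimple two-dimensional representation of $G_p$. We call $\delta$ a \emph{parameter} of $U$ if $E_\delta(U)\neq0$, the slope of $\delta$ is positive, and $w(\delta)$ is a Sen weight of $U$. By Theorem \ref{period}, $\delta_x=\unr(a_p(x))$ is a parameter of $U_x$.

If $U$ has a parameter, then saturating an eigenvector gives an exact sequence
\[
0\to\cR(\delta_1)\to D(U)\to\cR(\delta_2)\to0 .
\]
The Sen weights of $U$ are $w(\delta_1)$ and $w(\delta_2)$. Put $n=w(\delta_1)-w(\delta_2)$.

\begin{lemma}\label{param}
\begin{enumerate}
\item If $U$ is reducible, we can take $U=\delta_1\oplus\delta_2$ with $n\in\Z_{<0}$. The only parameter is $z^{-n}\delta_1$.
\item If $U$ is irreducible, then $\delta_1$ is a parameter. The only other possible parameter is $z^n\delta_2$ if $n\in\Z_{>0}$, or $z^{-n}\delta_1$ if $n\in\Z_{<0}$.
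\item Every parameter $\delta$ satisfies $\dim E_\delta(U)=1$, unless $\delta=\delta_1=z^n\delta_2$. For $U=U_x$ this equality holds exactly when $x$ is irregular.
\end{enumerate}
\end{lemma}

\begin{proof}
The slopes of $\delta_1$ and $\delta_2$ add up to zero. By Kedlaya's slope theory (see \cite{colmez}) the slope of $\delta_1$ is nonnegative, and it is positive when $U$ is irreducible. So $\delta_2$ is never a parameter.

By Lemma \ref{rankone} a parameter has the form $z^i\delta_1$ or $z^j\delta_2$, and $\dim E_\delta(U)$ is at most the number of such expressions. The condition on the weight forces $i\in\{0,-n\}$ or $j=n$. This gives (1), (2) and the first part of (3).

Let $U=U_x$ and $k=k(x)$. The point $x$ is irregular exactly when $k\in\Z_{\geq2}$ and $\delta_x^2=z^{k-1}\delta_1\delta_2$. This holds if $\delta_x=\delta_1=z^n\delta_2$. Conversely, an irregular point has slope $(k-1)/2$, whereas $\delta_x=z^{-n}\delta_1$ with $n<0$ would give slope at least $k-1$. So $n=k-1$, and $\delta_x$ is one of $\delta_1$ and $z^n\delta_2$. Their product is $\delta_x^2$, so they are equal.
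\end{proof}

\begin{lemma}\label{two}
Let $U$ have two distinct parameters, and let $W$ be a deformation of $U$ to an Artinian local $L$-algebra $C$. Suppose that $D(W)$ has two periods whose characters lift the two parameters, and that the weights of these characters are roots of the Sen polynomial of $W$. Then the two Sen weights of $W$ differ by the constant $n$.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the periods, with characters $\tilde\delta_1$ lifting $\delta_1$ and $\tilde\delta'$ lifting the other parameter $\delta'$. The reduction of $v$ generates $\cR(\delta_1)$. Hence $D(W)/\cR_Cv\cong\cR_C(\tilde\delta_2)$ for a lift $\tilde\delta_2$ of $\delta_2$ \cite[\S2.3]{BC}. The Sen weights $w_i=w(\tilde\delta_i)$ are residually distinct, so they are the only roots of the Sen polynomial in $C$.

If $n>0$, the image of $v'$ is a period of $\cR_C(\tilde\delta_2)$. So $\tilde\delta'=z^n\tilde\delta_2$, and $w_1=w(\tilde\delta')=w_2+n$.

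If $n<0$, the space $E_{\delta'}(W)$ has dimension at most $\dim_LC$, so it equals $Ct^{-n}v$. So $\tilde\delta'=z^{-n}\tilde\delta_1$, and $w_2=w(\tilde\delta')=w_1-n$.
\end{proof}

\subsection{Points with small image}

We call a two-dimensional representation \emph{small} if it becomes reducible on an open subgroup. If it is not small, the Lie algebra of its projective image spans $\fsl_2$.

\begin{proposition}\label{small}
Let $x$ have weight $k$ and slope $h$.
\begin{enumerate}
\item The projective image of $U_x$ is infinite. If $U_x$ is reducible, then $k\in\Z$ and $k=h+1$. If $U_x$ is irreducible and small, then $k\in\Z$ and $k=2h+1$. In both cases $x$ is regular.
\item If $\rho_x$ is small, it is attached to an Eisenstein series or to a CM form of weight $k\geq2$. In this case $U_x$ is irreducible exactly when $x$ has CM by a field in which $p$ does not split.
\end{enumerate}
\end{proposition}

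\begin{proof}
Suppose that the projective image is finite, so that $k=1$. Let $v$ be a $\delta_x$-eigenvector. Then $v\otimes v$ is a vector of $D(U_x^{\otimes2}\otimes\det^{-1})$ of slope $2h$, fixed by an open subgroup of $\Gamma$. By \cite{berger} it is a crystalline period over some $\Q_p(\mu_{p^r})$. The periods of a representation with finite image have slope zero, so this is impossible.

The reducible case follows from Lemma \ref{param}(1). If $U_x$ is irreducible and small, it is induced, so $U_x\cong U_x\otimes\eta$ for a quadratic character $\eta\neq1$. Whenever such an isomorphism exists, $\delta_x$ and $\delta_x\eta$ are distinct parameters with the same weight and slope. By Lemma \ref{param}, $U_x$ is then irreducible and these parameters are $\delta_1$ and $z^{k-1}\delta_2$. So $2h=k-1$ and $x$ is regular.

By (1), a small $\rho_x$ is either reducible, or induced from a character $\psi$ of a quadratic field $F$ such that $\psi/\psi^c$ has infinite order. A real quadratic field has only the cyclotomic $\Z_p$-extension, so $F$ is imaginary. If $p$ does not split in $F$, the previous paragraph applies to the character of $F$. In the other cases $U_x$ is reducible. In all cases the characters involved have the integer weights $0$ and $1-k$, so they are algebraic.
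\end{proof}

\subsection{Points with the same adjoint representation}

\begin{proposition}\label{comp}
\begin{enumerate}
\item If $U_y\cong U_x\otimes\eta$ and $\delta_y\neq\delta_x\eta$, then $k(x)-1$ is a nonzero integer equal to $h(x)\pm h(y)$.
\item The point $y$ is a tame twist of $x$ if and only if $\rho_y\cong\rho_x\otimes\eta$ for some $\eta$ with $\delta_y=\delta_x\eta$.
\item The points $y$ such that $\rho_y$ is a twist of $\rho_x$ form at most two classes under tame twisting. There are two classes exactly when $x$ has a twin or a $\Theta$-companion in $Y$. In that case $x$ is regular and $\rho_x$ is not small.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), $\delta_x$ and $\delta_y\eta^{-1}$ are the two parameters of $U_x$. After exchanging $x$ and $y$ if necessary, we have $\delta_x=\delta_1$ and $n=k(x)-1$. There are two possibilities:
\begin{itemize}
\item[(a)] $n>0$, $w(\eta)=0$, $k(y)=k(x)$ and $h(x)+h(y)=n$;
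\item[(b)] $n<0$, $\delta_y=z^{-n}\eta\delta_x$, $k(y)=1-n$ and $h(y)=h(x)-n$.
\end{itemize}
Each gives the claim for both points.

If $\delta_y=\delta_x\eta$, then $\eta$ is unramified at $p$. So (2) follows from Lemma \ref{tame}(2).

Since $U_x$ has at most two parameters, (2) shows that there are at most two classes. Suppose that $y$ lies in a second class. In case (a) both slopes are less than $k(x)-1$, so the points are classical and are twins. In case (b) the character $\eta\chi^{-n}$ is unramified at $p$, and $y$ is the twist of $\Theta^{-n}x$ by it. Conversely, a twin or a $\Theta$-companion clearly lies in a second class.

If $x$ is irregular or $U_x$ is reducible, there is only one parameter. If $x$ has CM by a field $F$ in which $p$ does not split, multiplying $\eta$ by the character of $F$ exchanges the two parameters. So in these cases there is only one class.
\end{proof}

\section{Relative Sen theory}

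\subsection{Big Lie algebras}

The series $\log\rho(g)$ converges in the Banach algebra $\End_\I(V)$ for $g$ in an open normal subgroup of $G$. Let $X_g$ be its trace zero part. Since $X_{g^m}=mX_g$, the closed spans $\fh$ and $\fh_p$ do not depend on the subgroup. They are stable under conjugation by $G$ and $G_p$ respectively. As $\mathrm{ad}\,X_g=\log\Ad\,\rho(g)$, they are Lie algebras.

Let $J$ and $J_p$ be the closed $\Q_p$-subalgebras of $\I$ generated by $\tau(G)$ and $\tau(G_p)$.

\begin{lemma}\label{module}
The algebra $\fh'$ is a $J$-module, and $\fh'_p$ is a $J_p$-module.
\end{lemma}

\begin{proof}
Let $\gamma$ be the automorphism of $\fsl_2$ given by conjugation by an element of $\GL_2$. Then
\[
\Tr(\gamma)\,[X,X']=[\gamma X,X']+[X,\gamma X']+\gamma^{-1}[X,X'] .
\]
It suffices to check this for a diagonal element and for two distinct vectors $X,X'$ of the standard basis. If their eigenvalues are $a$ and $b$, the third eigenvalue of $\gamma$ is $(ab)^{-1}$, and the formula follows. Now take $\gamma=\Ad\,\rho(g)$, whose trace is $\tau(g)-1$.
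\end{proof}

\subsection{The Sen operator}

Let $\mathcal E$ be a $\Q_p$-Banach algebra, not necessarily commutative. Sen \cite{sen} attaches to a continuous homomorphism $G_p\to\mathcal E^\times$ an operator $\phi\in\mathcal E\widehat\otimes\C_p$, functorially in $\mathcal E$. In particular the Sen operator of a family lies in $\mathcal E\widehat\otimes\C_p$, where $\mathcal E$ is the closed algebra generated by the image. This is also visible in the construction, where every change of basis is a convergent expression in the values of the representation.

\begin{proposition}\label{finite}
We have $(\bk-1)^2\in J_p$. The algebras $J_p\subset J$ are affinoid, and $\I$ is finite over them.
\end{proposition}

\begin{proof}
Let $\mathcal E\subset\End_\I(\fsl(V))$ be the closed $\Q_p$-algebra generated by $G_p$. The trace maps $\mathcal E$ into $J_p$. The eigenvalues of $\phi$ are $0$ and $\pm(\bk-1)$, so
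\[
2(\bk-1)^2=\Tr(\phi^2)\in(J_p\widehat\otimes\C_p)\cap\I=J_p .
\]
A nonconstant analytic function on a closed disc defines a finite map onto a closed disc. So $(\bk-1)^2$ maps $\cB$ finitely onto a closed disc $\mathcal D$ of the affine line. Polynomials are dense in $\cO(\mathcal D)$, hence $\cO(\mathcal D)\subset J_p$. Since $\I$ is finite over the Noetherian ring $\cO(\mathcal D)$, so are $J_p$ and $J$.
\end{proof}

Every $J$-submodule of $\fsl(V)$ is therefore finitely generated and closed. In particular $\fh'=[J\fh,J\fh]$, and likewise for $\fh_p'$. The level is the kernel of $\T_0\to\mathrm{Hom}_J(\fs,\fs/\fh')$, so it can be computed after completing at each point of $J$.

\section{The image of the representation near a point}\label{near}

\subsection{The completed Lie algebra}

Fix a point $x$. Let $S$ be the completion of $J$ at $x$, with maximal ideal $\fm$. It is topologically generated over $L$ by the adjoint traces. Let $\Sigma$ be the finite set of points that agree with $x$ on $J$. Then
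\[
S\subset B:=\I\otimes_JS=\prod_{y\in\Sigma}\widehat\I_y .
\]
Membership in an $S$-submodule of a finite $B$-module can be tested over the Artinian quotients of $B$. We use this freely.

Semisimple two-dimensional representations with the same adjoint traces are twists of each other \cite[Appendix]{CLM}. For $y\in\Sigma$ choose $\eta_y$ with $\rho_y\cong\rho_x\otimes\eta_y$, and with $\delta_y=\delta_x\eta_y$ whenever this is possible. Put $\eta=(\eta_y)_y$. Let $\mu\colon G\to B^\times$ be the character whose $y$-component is the residually trivial square root of $(\kappa_y/\kappa)\circ\chi$. Define
\[
W=(V\otimes_\I B)\otimes(\eta\mu)^{-1},\qquad\tilde\delta=\unr(a_p)\,(\eta\mu)^{-1}.
\]
Then $W$ has the constant determinant $\det\rho_x$, and each of its fibres has semisimplification $\rho_x$. Over every Artinian quotient of $B$ it has a period of character $\tilde\delta$. Its Sen weights are $w(\tilde\delta)$ and $w(\tilde\delta)+1-\bk$.

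Put $G'=G_F$ if $x$ has CM by $F$, and $G'=G$ otherwise. Let $\cA\subset\End_B(W)$ be the $S$-algebra generated by $G'$.

\begin{proposition}\label{gma}
The traces of $G'$ on $W$ lie in $S$. There are a basis of $W$ and $S$-submodules $\fb^\pm\subset B$, whose product $\fr=\fb^+\fb^-$ is an ideal of $S$, such that
\[
\cA=\begin{pmatrix}S&\fb^+\\ \fb^-&S\end{pmatrix},\qquad
S\fh=\cA\cap\fsl_2(B),\qquad
S\fh'=\begin{pmatrix}\fr&\fb^+\\ \fb^-&\fr\end{pmatrix}\cap\fsl_2(B).
\]
If $\rho_x$ is small, then $\fr\subset\fm$. Otherwise we can take $\fb^+=\fb^-=S$.
\end{proposition}

\begin{proof}
The square of the trace of $g$ on $W$ is $\tau(g)\det\rho_x(g)\in S$. If $\Tr\rho_x(g)\neq0$, the trace itself lies in $S$ by Hensel's lemma. Such $g$ are dense in $G'$. Indeed, either every open subgroup spans $\mathrm M_2(L)$, or $\rho_x|_{G'}$ is a sum of two characters whose ratio has infinite order. This proves the first claim.

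Over each Artinian quotient, $X_g$ lies in the image of $\cA$ for $g$ near $1$, because twisting does not change $X_g$. Hence $\fh\subset\cA$. By Proposition \ref{small}, some $X\in\fh$ has distinct eigenvalues at $x$. Then $X^2=\lambda^2$ with $\lambda\in S^\times$. Choose a basis in which $X/\lambda=\mathrm{diag}(1,-1)$. The diagonal idempotents lie in $\cA$ and $\Tr(\cA)\subset S$, so $\cA$ has the stated shape.

The diagonal entries define characters of $G'$ modulo $\fr$. If $\fr=S$, rescaling the basis gives $\cA=\mathrm M_2(S)$. So $\fr=S$ exactly when $\rho_x$ is not small. In that case $\fh$ spans $\fsl_2(L)$ modulo $\fm$, and $S\fh=\fsl_2(S)$ by Nakayama's lemma.

Suppose now that $\fr\subset\fm$. The Lie algebra $S\fh$ contains $\mathrm{diag}(1,-1)$, so it is the sum of its diagonal, upper and lower parts. Let $g\in G'$ act by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $a,d\in S^\times$. The conjugate of $\mathrm{diag}(1,-1)$ by $g$ lies in $S\fh$ and has off-diagonal entries $-2ab/(ad-bc)$ and $2cd/(ad-bc)$. So the upper and lower parts of $S\fh$ are $\fb^+$ and $\fb^-$.

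In both cases $S\fh'=[S\fh,S\fh]$ gives the last formula.
\end{proof}

When $\rho_x$ is small we write $\psi_1,\psi_2\colon G'\to(S/\fr)^\times$ for the diagonal characters.

\subsection{Descent of the period}

For a parameter $\delta$ of $U_x$, let $\Sigma_\delta$ be the set of $y\in\Sigma$ at which $\tilde\delta$ reduces to $\delta$. Let $B_\delta$ be the corresponding factor of $B$, and let $S_\delta$ be the image of $S$ in $B_\delta$.

\begin{proposition}\label{descent}
Suppose that $x$ is regular, that $G_p\subset G'$ and that $\Sigma_\delta\neq\emptyset$. Then the projection of $\tilde\delta$ to $B_\delta$ takes values in $S_\delta$. Moreover:
\begin{enumerate}
\item if $\rho_x$ is not small, then for every Artinian quotient $C$ of $S_\delta$ the representation $C^2$ has a period of character $\tilde\delta$;
\item if $\rho_x$ is small, then $\tilde\delta\equiv z^{k(x)-1}\psi_1\pmod\fr$ for a suitable ordering of the basis.
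\end{enumerate}
\end{proposition}

\begin{proof}
Replace $B_\delta$ by its quotient by a power of its radical, and replace $S_\delta$, $\cA$ and $W$ by their images over this quotient. Put $E=E_\delta$ and $e=\mathrm{diag}(1,0)$.

The simple subquotients $\sigma$ of the $\cA$-module $W$ are the constituents of $\rho_x|_{G'}$. By Lemma \ref{param}(3) we have $\dim E(U_x)=1$. So we can order the basis in such a way that $\dim E(\sigma)\leq\dim e\sigma$ for every $\sigma$. For a subquotient $Q$ of $W$, put
\[
\partial(Q)=\dim_L eQ-\dim_L E(Q).
\]
Left exactness gives $\partial(Q)\geq\partial(Q')+\partial(Q/Q')$ for $Q'\subset Q$, and hence $\partial\geq0$. Let $v$ be a period of $W$ of character $\tilde\delta$. Then $E(W)$ contains the free module $B_\delta v$, so $\partial(W)=0$ and $E(W)=B_\delta v$. It follows that $\partial$ vanishes on all subquotients of $W$, and that $E$ is exact on them.

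Let $M=S_\delta\oplus\fb^-$ be the $\cA$-submodule generated by the first basis vector. Then $E(M/\fm M)$ is a line. Lift a generator to $v_0\in E(M)$. For $y\in\Sigma_\delta$, the kernel of the map from $M/\fm M$ to the fibre of $W$ at $y$ is killed by $e$, so $E$ vanishes on this kernel. Therefore $v_0$ is nonzero in every fibre, that is, $v_0\in B_\delta^\times v$.

We now have $\dim S_\delta v_0=\dim eM=\dim E(M)$, so $E(M)=S_\delta v_0$. This space is stable under $\varphi$ and $\Gamma$, which act on $v_0$ through $\tilde\delta$. Hence $\tilde\delta$ takes values in $S_\delta$.

In case (1) we have $M=S_\delta^2$, and $v_0$ is a period of $M$. In case (2) we have $\Sigma_\delta=\Sigma$, and $v_0$ gives a period of $M/(\fr\oplus\fb^-)$, on which $G'$ acts by $\psi_1$. We conclude by Lemmas \ref{rankone} and \ref{param}(1). All the claims pass to the limit over the powers of the radical.
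\end{proof}

\section{Determination of the Galois level}

In this section we prove Theorem \ref{main}. We keep the notation of Section \ref{near}, and put $k=k(x)$ and $\delta=\delta_x$.

By Lemma \ref{tame} and Proposition \ref{comp}, the ring $\T_0\otimes_JS$ has one or two local factors. The factor at $x$ is a subring $\cO_1$ of $B_\delta$ containing $S_\delta$. A second factor $\cO_2$ is present exactly when $x$ has a twin or a $\Theta$-companion.

For $y\in\Sigma_\delta$ the character $\eta_y$ is a character modulo $N$, and $\kappa_y=\kappa_x$. For every prime $\ell\nmid N$ put $a_\ell^*=\eta(\ell)^{-1}a_\ell\in B_\delta$. Since $\eta^{-2}\eps=\eps_x$, the generators of $\T_0$ map to the elements
\begin{equation}\label{gen}
a^*_{\ell_1}\cdots a^*_{\ell_r}\,\eps_x(m)^{-1},\qquad\ell_1\cdots\ell_r\equiv m^2\bmod N.
\end{equation}
The branches of $Y$ at the points of $\Sigma_\delta$, twisted by $\eta^{-1}$, all pass through the point $x$ of $\cC^{N^2}$. So the $a_\ell^*$ are the images of the Hecke operators under one homomorphism
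\begin{equation}\label{hom}
\widehat\cO_{\cC^{N^2},x}\to B_\delta .
\end{equation}

\subsection{Adjoint traces and the Hecke algebra}

\begin{proposition}\label{onto}
If $x$ is regular, then $S_\delta=\cO_1$.
\end{proposition}

\begin{proof}
Suppose first that $G_p\subset G'$. By Proposition \ref{descent}, $\tilde\delta$ takes values in $S_\delta$. On $\Z_p^\times$ we have $\tilde\delta^2=\kappa/\kappa_x$. So $S_\delta$ contains the image of $A$ and the values of $\mu$. It also contains $\tilde\delta(p)=a_p^*$. By Proposition \ref{gma} it contains $a_\ell^*$ whenever $\Frob_\ell\in G'$. This settles the case $G'=G$.

Let $G'=G_F$ with $p$ split in $F$. The character of $F$ is defined modulo $N$ by Lemma \ref{tame}(2). So each monomial \eqref{gen} involves an even number of inert primes. For two inert primes, the product $a^*_\ell a^*_{\ell'}$ lies in $S_\delta$, by the identity
\[
\Tr(g)\Tr(g')=\Tr(gg')+\det(g)\Tr(g^{-1}g').
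\]

Finally let $x$ have CM by a field in which $p$ does not split. Its slope is $(k-1)/2$. Proposition \ref{etale} and \eqref{hom} give $\cO_1=L[[\bk-k]]$. By Proposition \ref{finite} the ring $S_\delta$ contains $(\bk-1)^2$. Since $k\neq1$, it contains $\bk$.
\end{proof}

\begin{proposition}\label{irr}
If $x$ is irregular, then $S=\widehat A+P_k\cO_1$, where $\widehat A=L[[\bk-k]]$. Moreover either $\cO_1=\widehat A$, or $\cO_1=\widehat A\oplus\widehat A\,a_p^*$.
\end{proposition}

\begin{proof}
Here $\Sigma=\Sigma_\delta$ and $\rho_x$ is not small. As above, Proposition \ref{finite} gives $\widehat A\subset S$, so $\mu$ takes values in $S$. Hence $(V\otimes B)\otimes\eta^{-1}=W'\otimes_SB$ for a free $S$-module $W'$ of rank two with an action of $G$. In particular $a_\ell^*\in S$ for $\ell\neq p$.

By the density noted in the proof of Proposition \ref{gma}, there is a prime $\ell\neq p$ with $\ell p\equiv1\bmod N$ and $a_\ell(x)\neq0$. So $a_p^*\in\cO_1$, and $\cO_1=S[a_p^*]$ is the image of \eqref{hom}. This image is torsion free over $\widehat A$. Proposition \ref{etale} now gives the last claim and the inclusion $S\subset\widehat A+P_k\cO_1$. It remains to prove that $(\bk-k)a_p^*\in S$.

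Replace $S\subset B$ by their images in an Artinian quotient. The Sen weights of $W'$, viewed as a representation over $L$, are integers. So Fontaine's module $\Delta=D_{\mathrm{pdR}}(W')$ is free of rank two over $S$ and commutes with extension of scalars. It carries an $S$-linear operator $\nu$ with kernel $D_{\mathrm{dR}}(W')$ (see \cite{fontaine} and \cite[\S3.1]{BHS}). Computing on $\det W'$, we find that $\varpi=\Tr(\nu)$ equals $\pm(\bk-k)$.

By Theorem \ref{period} and \cite{berger}, there is a vector $v\in D_{\mathrm{cris}}(W'\otimes B)$ with $\varphi v=a_p^*v$ that is part of a basis of $\Delta\otimes_SB$. Since $\nu v=0$, the operator $\nu$ acts by $\varpi$ on the quotient by $Bv$. Hence
\[
(\nu-\varpi)\Delta\subset\Delta\cap Bv\subset D_{\mathrm{cris}}(W').
\]
The Frobenius preserves $D_{\mathrm{cris}}(W')$ and acts by $a_p^*$ on $Bv$. So the endomorphism $a_p^*(\nu-\varpi)$ of $\Delta\otimes_SB$ preserves $\Delta$. Its trace $-\varpi a_p^*$ therefore lies in $S$.
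\end{proof}

\subsection{The level at the points with big image}

Suppose that $\rho_x$ is not small. By Proposition \ref{gma}, the completions of $\fh'$, $\fs$ and $\fsl(V)$ are $\fsl_2(S)$, $\fsl_2(\T_0\otimes_JS)$ and $\fsl_2(B)$. Together with Proposition \ref{small}, this proves the first assertion of Theorem \ref{main}. It also shows that the completed level is the conductor of $S$ in $\T_0\otimes_JS$.

If there is only one factor, Propositions \ref{onto} and \ref{irr} compute this conductor. It is the unit ideal unless $x$ is irregular and $\cO_1\neq\widehat A$. In that case it is $P_k$.

Suppose that there are two factors. By Proposition \ref{onto}, applied to $x$ and to a point of the other class, $S$ surjects onto each of them. So $S$ is the fibre product of $\cO_1$ and $\cO_2$ over the nonzero ring $C=\cO_1\otimes_S\cO_2$. The level at $x$ is the kernel of $\cO_1\to C$, which is a proper ideal.

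Over each Artinian quotient of $C$, Proposition \ref{descent}(1) provides periods lifting both parameters. Their weights are Sen weights of $W$. Lemma \ref{two} then shows that $\bk-k\in\cO_1$ maps to zero in $C$. So the level contains $P_k$.

For twins, $P_k$ is the maximal ideal of $\cO_1$ by Proposition \ref{etale}. This completes case (3).

For $\Theta$-companions, assume the smoothness stated in case (4). By the proof of Proposition \ref{onto}, $\cO_1$ and $\cO_2$ are the images of the completed local rings of $\cC^{N^2}$ at $x$ and at $\Theta^{1-k}x$. These local rings are discrete valuation rings, so they are isomorphic to $\cO_1$ and $\cO_2$, and the modules of families are free over them. Hence $\cO_1/P_k$ and $\cO_2/P_{2-k}$ act faithfully on the two generalized eigenspaces of overconvergent forms.

Put $m=|k-1|$. The kernel of $\Theta^m$ in weight $1-m$ has slope zero, and its cokernel in weight $1+m$ has slopes at most $m$ \cite{coleman1,coleman2}. So $\Theta^m$ identifies the two eigenspaces. It preserves the adjoint traces, hence $\cO_1/P_k\cong\cO_2/P_{2-k}$ as $S$-algebras. Therefore $C=\cO_1/P_k$. This proves cases (4) and (5).

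\subsection{The level at the points with small image}\label{smalllevel}

Suppose that $\rho_x$ is small. Then $\T_0\otimes_JS=S$ by Propositions \ref{comp} and \ref{onto}. By Proposition \ref{gma} the level at $x$ is $\fr$.

We first treat case (1), where $x$ has CM by $F$ and $p$ does not split in $F$. We saw that $S=L[[\bk-k]]$ is the completed local ring of the eigencurve at $x$. So all the traces of $G$ on $W$ lie in $S$. Since $\rho_x$ is irreducible, we can rescale the basis so that $G$ acts through $\GL_2(S)$. The modules $\fb^\pm$ are then ideals contained in $\fm$. An element of $G\setminus G_F$ normalizes $\cA$ and is antidiagonal modulo $\fm$. Conjugating by it gives $\fb^+=\fb^-$.

Assume that $\fb^\pm\subset\fm^2$, and put $C=S/\fm^2$. Then $G_F$ acts on $C^2$ by two residually distinct characters, so $C^2$ is induced from $G_F$. Thus $C^2\cong C^2\otimes\eta_F$, where $\eta_F$ is the character of $F$. By Theorem \ref{period}, applied to a neighbourhood of $x$ in the eigencurve, $C^2$ has a period of character $\tilde\delta$. It then also has one of character $\tilde\delta\eta_F$. Lemma \ref{two} gives $\bk=k$ in $C$, which is false. So $\fb^\pm=\fm$ and $\fr=P_k^2$.

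In case (2) we have $G_p\subset G'$. Let $C$ be an Artinian quotient of $S/\fr$, and put $w=w(\tilde\delta)$. The Sen operator of $W$ is killed by $(X-w)(X-w+\bk-1)$. By Proposition \ref{descent}(2), it acts by $w+1-k$ on the subquotient $C(\psi_1)$. Hence $(1-k)(\bk-k)=0$ in $C$.

It follows that $\kappa$ is constant in $C$, that $w=0$, and that $\psi_1$ has constant weight. So does $\psi_2=\det\rho_x/\psi_1$. In the CM case $\psi_2$ is the conjugate of $\psi_1$, so $\psi_1$ has constant weight at both places above $p$. By class field theory, a continuous homomorphism $G'\to L$ that is unramified above $p$ is zero. So $\psi_1$ and $\psi_2$ are constant in $C$.

For every $g\in G$ we have $g^2\in G'$, and $\tau(g)=2+\Tr(g^2\mid W)/\det\rho_x(g)$. So all the adjoint traces are constant in $C$. They generate $S$, hence $C=L$ and $\fr=\fm$.

The values of $k$ in cases (1) and (2), and the last assertion of Theorem \ref{main}, follow from Propositions \ref{small} and \ref{comp}(1). This ends the proof.\qed

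\section{The image of inertia}

\begin{proof}[Proof of Theorem \ref{inertia}]
Let $x\notin Z$. Then $x$ is regular, and $U_x$ is not small by Proposition \ref{small}(1). The quotient of $G_p$ by inertia is abelian, so $\fh_p$ spans $\fsl_2(L)$ at $x$. Section \ref{near} therefore applies verbatim with $G_p$, $J_p$, $\fh_p$ and $U_x$ in place of $G$, $J$, $\fh$ and $\rho_x$.

Write $S$ for the completion of $J_p$ at $x$. Proposition \ref{gma} gives $S\fh_p=S\fh_p'=\fsl_2(S)$. By Proposition \ref{comp}(1) we have $\Sigma=\Sigma_{\delta_x}$. So $\tilde\delta$ takes values in $S$ by Proposition \ref{descent}. The same then holds for
\[
\tilde\delta^2/\det U_x=\unr(a_p^2)/\det\rho .
\]
This character is $\kappa z^{-1}$ on $\Z_p^\times$ and sends $p$ to $b_p$. Hence $\T_p\otimes_{J_p}S=S$. So the finite $J_p$-module $\fs_p/\fh'_p$ is supported in $Z$, and $\fs_p\otimes_{\T_p}\I\to\fsl(V)$ is an isomorphism outside $Z$.

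Now suppose that $k(x)\notin\Z$. By Lemma \ref{param}, $D(U_x)$ is a nonsplit extension of $\cR(\delta_2)$ by $\cR(\delta_x)$. The ratio $\delta_x/\delta_2$ is determined by $\kappa_x$ and $b_p(x)$. Its weight is not an integer, so the space of such extensions is a line (\cite[Th.~0.2]{colmez}, \cite[\S6.2]{KPX}). Thus $\kappa_x$ and $b_p(x)$ determine $U_x$ up to twist, and they determine the restriction of $x$ to $\T_p$. The finite map $\mathrm{Sp}\,\T_p\to\mathrm{Sp}\,A[b_p]$ of integral curves therefore has infinitely many geometric fibres with a single point. In characteristic zero this forces it to be birational.
\end{proof}

\section{Comparison with the fortuitous congruence ideal}

We first explain how Theorem \ref{main} contains Theorem \ref{old}.

\begin{remark}
Let $\I$ be the restriction of a family of \cite{CIT} to a closed disc, large enough for $\I$ to be a domain. By Proposition \ref{onto}, $J$ and $\T_0$ have the same field of fractions. A self-twist fixes $J$, so it fixes $\T_0$.

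Conversely, let $\sigma$ be an embedding of $\mathrm{Frac}(\I)$ into its algebraic closure that fixes $\T_0$. As in Lemma \ref{tame}, it twists the eigenvalues by a character $\eta$ modulo $N$. The relation $\eta^2=\sigma(\eps)/\eps$ forces $\eta$ to take values in $\Q(\eps)$, so $\sigma$ is a self-twist. Hence $\I_0$ is the normalization of $\T_0$.

In \cite{CIT} a basis is chosen with $\rho(H_0)\subset\GL_2(\I_0)$. Then $\fs$ has finite codimension in $\fsl_2(\I_0)$. Since $\fH_r$ is closed and contains $\fh'$, Theorem \ref{old} follows.
\end{remark}

\begin{remark}
In case (1) of Theorem \ref{main}, Section \ref{smalllevel} shows that $\rho$ is not induced modulo $P_k^2$. So the congruence ideal $\fc$ is $P_k$ at this point of the eigencurve, and $\fl=\fc^2$.

Outside case (2), the level does not change if we define it with $\fh$ instead of $\fh'$. At the points with big image this holds because $S\fh=S\fh'$. In case (1), the image of $\fh$ in $S\fh/S\fh'\cong S/P_k^2$ is spanned by the values of $\log(\psi_1/\psi_2)$. This homomorphism factors through the anticyclotomic $\Z_p$-extension of $F$. So the image is a $\Q_p$-line spanned by a unit, and it contains no nonzero ideal.
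\end{remark}

\begin{example}\label{ex}
Let $f$ be the newform of weight $2$ and level $11$, and take $p=19$. Then $a_{19}(f)=0$, and the residual image is $\GL_2(\mathbb F_{19})$. The two $p$-stabilizations of $f$ have slope $1/2$. They are defined over $K=\Q_p(\sqrt{-p})$ and are conjugate over $\Q_p$.

By Proposition \ref{etale} they lie on a family with $\I=A\otimes_{\Q_p}K$, over a small disc around the weight $2$. They are twins, since $f$ has no CM. So $\T_0$ separates them, and $\T_0=\I$ after shrinking the disc. Theorem \ref{main} and its proof give, in a suitable basis,
\[
\fl=P_2,\qquad\fh=\fsl_2(\Q_p)+P_2\cdot\fsl_2(\I).
\]
Thus the level is nontrivial, although the residual representation is not dihedral and the family has no CM point.

The discs of \cite{CIT} are centred at the weight $0$, but the centre plays no role in the arguments there. The proof of \cite[Th.~7.1]{CIT} treats $\fH_r$ as a $\B_r$-module, and this fails at twin points.
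\end{example}

Since the level vanishes only at integer weights, we obtain a quantitative open image theorem for the members of the family. Let $\lambda$ be the polynomial $\prod_j(\bk-j)^2$ of Theorem \ref{main}, or any other element of $A\cap\fl$. Suppose that $\cB$ has a $\Q_p$-point, so that $A$ is a principal ideal domain, and fix an $A$-basis of $\fs$. For $u\in\cB(\Q_p)$, let $\fs_u$ be the fibre of $\fs$ at $u$, and let $\fs_u^\circ$ be the $\Z_p$-lattice spanned by this basis.

\begin{corollary}
There is an integer $c$ such that, for every $u\in\cB(\Q_p)$, the image of $G$ in $\mathrm{Aut}(\fs_u)$ contains $\exp\mathrm{ad}\bigl(p^c\lambda(u)^2\fs_u^\circ\bigr)$.
\end{corollary}

\begin{proof}
The $A$-span of the $X_g$ is finitely generated, say by $X_1,\dots,X_r$. It is closed, so it contains $\fh$ and hence $\lambda\fs$. Multiply the basis and the $X_i$ by powers of $p$, so that for every $u$ the structure constants are divisible by $p^2$ and $X_i(u)\in\fs_u^\circ$. Elements of $A$ are bounded on $\cB$. So there is $c_0$, independent of $u$, such that $\sum_i\Z_pX_i(u)$ contains $a\,\fs_u^\circ$, where $a=p^{c_0}\lambda(u)$.

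By the Campbell--Hausdorff formula, the map
\[
\Z_p^r\to\fs_u^\circ,\qquad(n_i)\mapsto\log\prod_i\exp\bigl(n_iX_i(u)\bigr)
\]
is given by power series with coefficients in $\Z_p$. Its linear part is $\sum_in_iX_i(u)$. By Hensel's lemma its image contains $pa^2\fs_u^\circ$.
\end{proof}

At an integer weight $k$ with $\lambda(k)\neq0$, the polynomial $\lambda$ satisfies $|\lambda(k)|_p^{-1}\leq|\lambda(k)|_\infty$. So the level of the congruence subgroup obtained in weight $k$ grows at most polynomially in $k$. It is bounded if $\fl=(1)$.

\end{document}
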